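\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\nn}{\boldsymbol n}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\zz}{\boldsymbol\zeta}
\newcommand{\UU}{\boldsymbol U}
\newcommand{\RR}{\boldsymbol R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\ph}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\hb}{\widehat\beta}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iG}{\int_\Gamma}
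\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\nn}}
\DeclareMathOperator{\dv}{div}

\title{The sharp uniqueness threshold for a Cahn--Hilliard--Brinkman\\ tumor model with possibly singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study a three-dimensional Cahn--Hilliard--Brinkman system for tumor growth with a convected nutrient, chemotaxis, and a no-friction boundary condition. Colli, Gilardi, Signori and Sprekels proved that weak solutions exist when the initial nutrient is in $L^2$. We show that the weak solution is unique as soon as this datum is in $L^3$. No other assumption is added, and the regular, logarithmic and double obstacle potentials are all covered. The exponent $3$ is optimal: in every smooth bounded domain we construct a datum in weak $L^3$ that generates two weak solutions, both satisfying the energy identity.
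\end{abstract}

\section{Introduction}

Phase field models describe a growing tumor by an order parameter rather than by a free boundary, and they are readily coupled to nutrient supply and tissue flow \cite{GLSS}. Such a model can be used for prediction only if its data determine its evolution. We examine this question for the model of \cite{CGSS}.

Let $\Omega\subset\R^3$ be a bounded domain with boundary $\Gamma$ and outer normal $\nn$. For $T>0$, put $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. The system is
\begin{alignat}{2}
&-\dv\T(\vv,p)+\nu\vv=\mu\nabla\ph+(\sg+\chi(1-\ph))\nabla\sg,\qquad \dv\vv=g&\qquad&\text{in }Q,\label{s1}\\
&\dt\ph+\dv(\ph\vv)-\Delta\mu=S_\ph(\ph,\sg),\qquad \mu=-\Delta\ph+F'(\ph)-\chi\sg&&\text{in }Q,\\
&\dt\sg+\dv(\sg\vv)-\Delta(\sg-\chi\ph)=S_\sg(\ph,\sg)&&\text{in }Q,\\
&\T(\vv,p)\nn=\boldsymbol0,\quad\dn\ph=0,\quad\mu=\mu_\Sigma,\quad\dn\sg=\kappa(\sg_\Sigma-\sg)&&\text{on }\Sigma,\label{s4}\\
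&\ph(0)=\ph_0,\quad\sg(0)=\sg_0&&\text{in }\Omega.
\end{alignat}
Here $\ph$ is the tumor phase, $\mu$ its chemical potential, $\sg$ the nutrient, $\vv$ the velocity and $p$ the pressure. The stress is $\T(\vv,p)=2\eta D\vv+(\lambda\dv\vv-p)\mathbb I$, where $D\vv$ is the symmetric gradient, and $\chi$ measures chemotaxis. The double-well potential $F$ may be the quartic, the logarithmic or the double obstacle potential. In the last case $F'$ is a subdifferential.

The main theorem of \cite{CGSS} provides a weak solution for $\sg_0\in L^2(\Omega)$. Its authors remark that uniqueness should not be expected, because $\sg$ and $\vv$ have little regularity. We determine exactly which Lebesgue condition on $\sg_0$ guarantees uniqueness:
\begin{quote}
\emph{Under the other hypotheses of \cite{CGSS}, the condition $\sg_0\in L^q(\Omega)$, with $q\ge2$, guarantees uniqueness of the weak solution if and only if $q\ge3$.}
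\end{quote}
The positive statement includes all bounded data. It holds among all weak solutions, with no energy inequality and no smallness assumption.

Let us compare this with earlier work. For related models with a parabolic nutrient equation and the no-friction condition, Ebenbeck and Garcke \cite{EG1} and Knopf and Signori \cite{KS} prove existence, and \cite{KS} explicitly leaves uniqueness open. The closest uniqueness theorem is that of \cite{EG2}. It requires a regular potential and a quasi-static nutrient equation without convection. For singular potentials and a quasi-static nutrient, existence is shown in \cite{EL}. Without nutrient and with the no-slip condition, well-posedness is known from \cite{BCG,CG}. More recently, existence was obtained in \cite{Sch} for a Brinkman model with nonlinear sensitivity, and weak-strong uniqueness in \cite{LRS} for a chemotaxis model without flow. For an incompressible stochastic variant, \cite{RS} proves uniqueness in three dimensions under additional conditions, including $\sg\in L^4(0,T;H^1)$. We know of no earlier unconditional uniqueness theorem, and of no counterexample, for the present system.

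\subsection{The Effect of the No-Friction Condition}

With the chemical energy density $N(\ph,\sg):=\frac12\sg^2+\chi\sg(1-\ph)$, the force in \eqref{s1} equals
\begin{equation}\label{force}
-\Delta\ph\,\nabla\ph+\nabla\bigl(F(\ph)+N(\ph,\sg)\bigr).
\end{equation}
Under a no-slip condition the gradient would only change the pressure. Under \eqref{s4} it acts as a normal traction on $\Gamma$. The leading part $\sg^2/2$ of this traction gives the nutrient equation, up to lower order terms, the scaling $\sg\mapsto r\sg(rx,r^2t)$, which preserves the $L^3$ norm.

The traction also has a sign. Up to a controlled error, it pushes the fluid \emph{out} of $\Omega$. This yields a global $L^3$ estimate, on which uniqueness rests. The same sign produces the counterexample. We place oscillating packets of nutrient at scales $4^{-k}$ near a boundary point, each separated from $\Gamma$ by a thin gap. In one solution all packets decay by diffusion and hardly affect $\Gamma$. In the other, the outflow caused by each packet pulls the next larger one across its gap.

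The idea of a lacunary datum whose scales either decay by the heat flow or are driven by finer scales comes from the work of Coiculescu and Palasek \cite{CP} on the Navier--Stokes equations. The boundary mechanism and the barrier arguments used here are different from theirs.

\section{Notation, Assumptions and Main Results}

The set $\Omega$ is bounded, connected and smooth. We put
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad V_0:=H^1_0(\Omega),\quad W:=\{u\in H^2(\Omega):\dn u=0\},
\]
and use the same symbols for vector fields. The norms of $H$, $L^q(\Omega)$ and $L^q(\Gamma)$ are $\|\cdot\|$, $\|\cdot\|_q$ and $\|\cdot\|_{q,\Gamma}$. We write $\cD:V_0^*\to V_0$ for the inverse Dirichlet Laplacian, and $\|u\|_*:=\|\nabla\cD u\|$. The ball $B_r(x)$ is written $B_r$ if $x=0$.

We assume the following.
\begin{itemize}
\item[(A1)] $F=\hb+\widehat\pi$. Here $\hb:\R\to[0,+\infty]$ is convex and l.s.c., $\hb(0)=0$, and $\hb(r)/r^2\to+\infty$ as $|r|\to\infty$. The derivative $\pi:=\widehat\pi'$ is Lipschitz. We put $\beta:=\partial\hb$.
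\item[(A2)] $S_\ph$ and $S_\sg$ are Lipschitz on $\R^2$, $g\in L^\infty(Q)$, $\nu,\eta>0$, and $\lambda,\chi,\kappa\ge0$.
\item[(A3)] $\ph_0\in V$, $\hb(\ph_0)\in L^1(\Omega)$, $\sg_0\in H$, $\sg_\Sigma\in L^2(\Sigma)$, and $\mu_\Sigma\in H^1(0,T;L^2(\Gamma))\cap L^2(0,T;H^{1/2}(\Gamma))$.
\end{itemize}
These are the hypotheses of \cite{CGSS}, where $\sg_0\in H$, $\kappa\ge0$ and the growth at $-\infty$ are used tacitly.

As in that paper, $h\in L^2(0,T;V)$ is the harmonic extension of $\mu_\Sigma$, and from now on $\mu$ is the chemical potential minus $h$. A \emph{weak solution} is a sextuple $(\vv,p,\mu,\ph,\xi,\sg)$ with
\begin{gather*}
\vv\in L^2(0,T;V),\quad p\in L^{4/3}(0,T;H),\quad\mu\in L^2(0,T;V_0),\quad\xi\in L^2(Q),\\
\ph\in H^1(0,T;V_0^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\\
\sg\in W^{1,4/3}(0,T;V^*)\cap L^\infty(0,T;H)\cap L^2(0,T;V),
\end{gather*}
such that $\dv\vv=g$, $\ph(0)=\ph_0$, $\sg(0)=\sg_0$ and, a.e.\ in $(0,T)$,
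\begin{align}
&\iO\T(\vv,p):\nabla\zz+\nu\iO\vv\cdot\zz=\iO\bigl((\mu+h)\nabla\ph+(\sg+\chi(1-\ph))\nabla\sg\bigr)\cdot\zz,\label{w1}\\
&\langle\dt\ph,z_0\rangle+\iO\nabla\mu\cdot\nabla z_0=\iO\bigl(S_\ph(\ph,\sg)-\dv(\ph\vv)\bigr)z_0,\label{w2}\\
&-\Delta\ph+\xi+\pi(\ph)=\mu+h+\chi\sg,\qquad\xi\in\beta(\ph)\quad\text{a.e. in }\Omega,\label{w3}\\
&\langle\dt\sg,z\rangle+\iO\nabla(\sg-\chi\ph)\cdot\nabla z=\iO\bigl(S_\sg(\ph,\sg)-\dv(\sg\vv)\bigr)z+\kappa\iG(\sg_\Sigma-\sg)z\label{w4}
\end{align}
for all $\zz\in V$, $z_0\in V_0$ and $z\in V$. By \cite[Thm.~2.1]{CGSS}, a weak solution exists under (A1)--(A3). Our two results are the following.

\begin{theorem}\label{T1}
Assume {\rm(A1)--(A3)} and $\sg_0\in L^3(\Omega)$. Then there is exactly one weak solution. It satisfies
\begin{equation}\label{reg}
\sg\in L^\infty(0,T;L^3(\Omega)),\qquad|\sg|^{3/2}\in L^2(0,T;V),\qquad\vv\in L^2(0,T;L^\infty(\Omega)).
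\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $\Omega,T,F,\nu,\eta,\lambda,\kappa$ be as above and otherwise arbitrary. Take
\begin{equation}\label{data}
\chi=0,\quad g=S_\ph=S_\sg=0,\quad\sg_\Sigma=0,\quad\ph_0=0,\quad\mu_\Sigma=\pi(0).
\end{equation}
There are $x_0\in\Gamma$ and $\sg_0\in C^\infty(\overline\Omega\setminus\{x_0\})$, with $|\sg_0(x)|\le C/|x-x_0|$, that admit two weak solutions which differ on every interval $(0,t)$. Both satisfy
\begin{equation}\label{energy}
\tfrac12\|\sg(t)\|^2+\int_0^t\bigl(\|\nabla\sg\|^2+\kappa\|\sg\|_{2,\Gamma}^2+2\eta\|D\vv\|^2+\nu\|\vv\|^2\bigr)=\tfrac12\|\sg(0)\|^2,\qquad t\in[0,T].
\end{equation}
\end{theorem}

\begin{remark}
The datum of Theorem \ref{T2} belongs to weak $L^3$, hence to $L^q(\Omega)$ for all $q<3$. It changes sign, and we do not decide uniqueness for nonnegative data in $H\setminus L^3(\Omega)$.

Every weak solution has $\sg(t_0)\in V\subset L^3(\Omega)$ for a.a.\ $t_0$. The proof of Theorem \ref{T1} can be started at such times. Hence, for any $\sg_0\in H$, \eqref{reg} holds away from $t=0$, and solutions can branch only at $t=0$.
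\end{remark}

We now collect our tools. For $u\in V$ one has (see \cite[Ch.~1]{LM})
\begin{equation}\label{interp}
\|u\|^2\le c\|u\|_*\|u\|_V,\qquad\|u\|_3^2+\|u\|_{2,\Gamma}^2\le c\|u\|\,\|u\|_V.
\end{equation}
By the Hardy--Littlewood--Sobolev (HLS) inequality, $I_\theta f(t):=\int_0^t(t-s)^{-\theta}f(s)\,ds$ maps $L^{r_1}$ into $L^{r_2}$ if $1<r_1<r_2<\infty$ and $1/r_2=1/r_1+\theta-1$.

The Laplacian with the condition $\dn u+\kappa u=0$ has a heat kernel $K(t,x,y)$ that satisfies, for $0<t\le T$ (see \cite{EI}),
\begin{equation}\label{gauss}
|\partial_y^\alpha K(t,x,y)|\le c_\alpha t^{-|\alpha|/2}\gamma_t(x-y),\qquad\gamma_t(x):=t^{-3/2}e^{-c_0|x|^2/t},\qquad|\alpha|\le9.
\end{equation}
We put $E_tu:=\iO K(t,\cdot,y)u(y)\,dy$ and $E_t^\Gamma f:=\iG K(t,\cdot,y)f(y)\,dS_y$.

For $1<q<\infty$ and $(\ff,f_0,\boldsymbol b)\in L^q(\Omega)\times W^{1,q}(\Omega)\times W^{1-1/q,q}(\Gamma)$, the problem
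\begin{equation}\label{stokes}
-\dv\T(\vv,p)+\nu\vv=\ff,\quad\dv\vv=f_0\quad\text{in }\Omega,\qquad\T(\vv,p)\nn=\boldsymbol b\quad\text{on }\Gamma
\end{equation}
has a unique solution in $W^{2,q}\times W^{1,q}$, which depends continuously on the data (\cite{AT}; see also \cite[Sect.~1.2]{EG1}).

Put $a(\vv,\zz):=\iO(2\eta D\vv:D\zz+\nu\vv\cdot\zz)$, which is coercive on $V$ by Korn's inequality. For $\ff\in L^{6/5}(\Omega)$, $f\in L^{4/3}(\Gamma)$ and $f_0\in H$, define $\cL\ff,\cB f,\cG f_0\in V$ as follows. The first two fields are solenoidal, $\dv\cG f_0=f_0$, and for all solenoidal $\zz\in V$
\[
a(\cL\ff,\zz)=\iO\ff\cdot\zz,\qquad a(\cB f,\zz)=\iG f\,\zz\cdot\nn,\qquad a(\cG f_0,\zz)=0 .
\]
The operator $\cB$ will be compared with Boussinesq's half-space solution. For $y\in\Gamma$ and $x\in\R^3\setminus\{y\}$, write $r=|x-y|$ and $e=(x-y)/r$, let $\varpi$ be the area of the unit sphere, and set
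\[
\UU^y(x):=\frac{\nn(y)+(e\cdot\nn(y))e}{\varpi\eta\,r},\qquad\cU f:=\iG f(y)\,\UU^y\,dS_y .
\]

\begin{lemma}\label{L1}
{\rm(i)} $\|\cG f_0\|_\infty\le c\|f_0\|_\infty$ and $\|\cL(u\ff)\|_\infty\le c\|u\|_V\|\ff\|$.

{\rm(ii)} $\|\cB f-\cU f\|_\infty\le c\|f\|_{1,\Gamma}$. If $f\ge0$, then $\cB f\cdot\nn\ge-c\|f\|_{1,\Gamma}$ on $\Gamma$.

{\rm(iii)} If $f$ is bounded, then $\cU f$ is continuous on $\R^3$ and $|D\,\cU f|\le c\|f\|_{\infty,\Gamma}$ on $\R^3$.
\end{lemma}

\begin{proof}
(i) If $p$ is the pressure in \eqref{stokes} for the data $(\ff,0,\boldsymbol0)$, then $\iO\cG f_0\cdot\ff=-\iO pf_0$. Hence $\cG$ maps $(W^{1,6/5})^*$ into $L^6$. It also maps $W^{1,6}$ into $W^{2,6}$. By complex interpolation it maps $L^6$ into $W^{1,6}\subset L^\infty$.

For the second bound we use the truncation argument of \cite{Tar}. Agmon's inequality gives
\[
\|\cL\ff\|_\infty^2\le c\|\cL\ff\|_V\|\cL\ff\|_{H^2}\le c\|\ff\|_{6/5}\|\ff\|.
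\]
Apply this to $u\ff1_{A_j}$, where $A_j:=\{2^j<|u|\le2^{j+1}\}$ and $j\in\mathbb Z$. Summing,
\[
\|\cL(u\ff)\|_\infty\le c\sum_j2^j|A_j|^{1/6}\|\ff1_{A_j}\|\le c\Bigl(\sum_j4^j|A_j|^{1/3}\Bigr)^{1/2}\|\ff\|.
\]
The functions $u_j:=\min\{(|u|-2^{j-1})_+,2^{j-1}\}$ satisfy $4^{j-1}|A_j|^{1/3}\le\|u_j\|_6^2\le c\|u_j\|_V^2$ and $\sum_j\|u_j\|_V^2\le\|u\|_V^2$. This proves (i).

(ii) The field $\UU^y$ is solenoidal. With the pressure $P^y:=2e\cdot\nn(y)/(\varpi r^2)$ one computes
\begin{equation}\label{DU}
D\UU^y=\frac{e\cdot\nn(y)}{\varpi\eta\,r^2}(\mathbb I-3e\otimes e),\qquad\T^y:=\T(\UU^y,P^y)=-\frac{6\,e\cdot\nn(y)}{\varpi\,r^2}\,e\otimes e,
\end{equation}
and $\dv\T^y=\boldsymbol0$ away from $y$. Integrate by parts on $\Omega\setminus B_\varepsilon(y)$ and let $\varepsilon\to0$. For $\zz\in C^1(\overline\Omega)$ this gives
\[
\iO\T^y:\nabla\zz=\zz(y)\cdot\nn(y)+\iG\boldsymbol k^y\cdot\zz,\qquad\boldsymbol k^y(x):=-\frac{6\,(e\cdot\nn(y))(e\cdot\nn(x))}{\varpi\,r^2}\,e .
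\]
For $x\in\Gamma$, both $e\cdot\nn(y)$ and $e\cdot\nn(x)$ are $O(r)$ and have bounded tangential gradients. So $|\boldsymbol k^y|\le c$ and $|\nabla_\Gamma\boldsymbol k^y|\le c/r$. Thus $\boldsymbol k^y$ is bounded in $W^{1,3/2}(\Gamma)\subset H^{1/2}(\Gamma)$ uniformly in $y$, and $\UU^y$ is bounded in $H$.

Let $\RR^y$ solve \eqref{stokes} with the data $(-\nu\UU^y,0,-\boldsymbol k^y)$. It is bounded in $H^2\subset L^\infty$ uniformly in $y$. For $\ff\in L^6$, the field $\zz:=\cL\ff\in W^{2,6}$ is of class $C^1$, and
\[
\zz(y)\cdot\nn(y)=a(\UU^y+\RR^y,\zz)=\iO(\UU^y+\RR^y)\cdot\ff .
\]
Since $\iO\cB f\cdot\ff=\iG f\,\zz\cdot\nn$, we conclude that $\cB f=\iG f(y)(\UU^y+\RR^y)\,dS_y$. This gives the first claim. The second follows because $\UU^y(x)\cdot\nn(x)=(\varpi\eta r)^{-1}+O(r)\ge-c$ for $x\in\Gamma$.

(iii) Use \eqref{DU} and the classical double layer bound $\sup_{x\in\R^3}\iG|e\cdot\nn(y)|r^{-2}dS_y<\infty$.
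\end{proof}

We also need norms that control a function both in $\Omega$ and on $\Gamma$. Let $\cW$ be the set of bounded measurable $w\ge0$ that vanish outside $\Omega$ and satisfy $\int_{B_r(x)}w\le r^2$ for all balls. Put
\[
[u]_q:=\sup_{w\in\cW}\Bigl(\iO|u|^qw\Bigr)^{1/q}.
\]
These norms obey H\"older's inequality and Minkowski's integral inequality.

\begin{lemma}\label{L2}
Let $1\le q\le r<\infty$, $\theta:=1/q-1/r$ and $0<t\le T$. For functions in $W^{1,1}(\Omega)$ we have
\begin{gather}
\|u\|_q+\|u\|_{q,\Gamma}\le c[u]_q\le c[u]_r,\qquad[u]_q\le c\|u\|^{\frac2q-\frac12}\|u\|_V^{\frac32-\frac2q}\quad\text{if }2\le q\le4.\label{b1}
\end{gather}
Moreover, for $\ff\in W^{1,1}(\Omega)$ and whenever the right-hand sides are finite,
\begin{gather}
[E_tu]_r\le ct^{-\theta}\min\{[u]_q,\ t^{-\frac1{2q}}\|u\|_q\},\qquad[E_t^\Gamma f]_r\le ct^{-\frac12-\theta}\|f\|_{q,\Gamma},\label{b2}\\
[E_t\dv\ff]_r\le ct^{-\frac12-\theta}[\ff]_q,\qquad[E_t\Delta u]_2\le ct^{-\frac34}\|\nabla u\|\quad(u\in W),\label{b3}\\
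[\cB f]_{5/2}\le c\|f\|_{10/9,\Gamma}.\label{b4}
\end{gather}
\end{lemma}

\begin{proof}
For the first part of \eqref{b1}, take for $w$ a small multiple of $1_\Omega$, or of $\varepsilon^{-1}1_{\{x\in\Omega:\,{\rm dist}(x,\Gamma)<\varepsilon\}}$ with $\varepsilon\to0$. The Meyers--Ziemer inequality \cite{MZ} states that $\iO|u|w\le c\|u\|_{W^{1,1}}$ for $w\in\cW$. Applied to $|u|^q$, it gives $[u]_q^q\le c\|u\|_{2(q-1)}^{q-1}\|u\|_V$. The second part of \eqref{b1} follows by interpolation.

For $w\in\cW$, the functions $\gamma_t*w$ and $\gamma_t*dS$ are bounded by $ct^{-1/2}$. The restrictions to $\Omega$ of $\gamma_t*w$ and of $t\gamma_t(x-\cdot)$ belong to $c\,\cW$. By H\"older's inequality and Fubini's theorem,
\begin{align*}
[\gamma_t*|u|]_q+t^{1/q}\|\gamma_t*|u|\|_\infty&\le c\min\{[u]_q,\ t^{-1/(2q)}\|u\|_q\},\\
[\gamma_t*(|f|dS)]_q+t^{1/q}\|\gamma_t*(|f|dS)\|_\infty&\le ct^{-1/2}\|f\|_{q,\Gamma}.
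\end{align*}
Now \eqref{b2} and \eqref{b3} follow from \eqref{gauss}, from $[u]_r\le[u]_q^{q/r}\|u\|_\infty^{1-q/r}$, and from the identity $E_t\dv\ff=E_t^\Gamma(\ff\cdot\nn)-\iO\nabla_yK\cdot\ff$.

Finally, $|\cB f(x)|\le c\iG|f(y)||x-y|^{-1}dS_y$ by Lemma \ref{L1}. This kernel is uniformly in weak $L^2$ with respect to $dS_y$ and with respect to $w\,dx$. So the weak Young inequality \cite[Thm.~6.36]{Fol} gives \eqref{b4}.
\end{proof}

The last lemma controls the traction $F(\ph)$ for an arbitrary graph $\beta$, although $\xi$ need not have a trace. Its proof is a dead core iteration in the spirit of \cite{ADS}.

\begin{lemma}\label{L3}
Let $\ph\in W$, let $\xi\in H$ with $\xi\in\beta(\ph)$ a.e., and suppose $f:=-\Delta\ph+\xi\in V$. There is $b\ge1$ on $\Gamma$ with $\|b\|_{4,\Gamma}\le c(1+\|\ph\|+\|f\|_V)$ such that, for a.a.\ $x\in\Gamma$, the function $\hb$ is $b(x)$-Lipschitz on an interval containing $0$ and $\ph(x)$.
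\end{lemma}

\begin{proof}
For $x\in\Gamma$ put $\Omega_r:=\Omega\cap B_r(x)$ and $\mathcal M(x)^2:=\sup_{r\le1}r^{-3}\int_{\Omega_r}f^2$. For a small fixed $s_0$, the function $f_*(y):=\sup_{0<s<s_0}|f(y-s\nn(y))|$ satisfies
\[
\|f_*\|_{4,\Gamma}^4\le c\iO(f^4+|f|^3|\nabla f|)\le c\|f\|_V^4.
\]
Moreover, $\mathcal M^2$ is bounded by $c\|f\|^2$ plus a multiple of the Hardy--Littlewood maximal function of $f_*^2$ on $\Gamma$. Hence $\|\mathcal M\|_{4,\Gamma}\le c\|f\|_V$.

Fix $x$ and $k>0$. Let $s_k:=\max\beta^{-1}(k)\ge0$ and $u:=(\ph-s_k)_+/k$, so that $\xi\ge k$ where $u>0$. Let $r\le1$, and let $\psi$ be a standard cutoff between $B_{r/2}(x)$ and $B_r(x)$. Testing by $u\psi^2$ gives
\[
\|u\psi\|_6^2+\iO u\psi^2\le cr^5\bigl(A(r)+k^{-2}\mathcal M(x)^2\bigr),\qquad A(r):=r^{-7}\int_{\Omega_r}u^2 .
\]
On $\Omega_{r/2}$ we have $\|u\|_2^2\le\|u\|_1^{4/5}\|u\|_6^{6/5}$. Therefore
\[
A(r/2)\le C\bigl(A(r)+k^{-2}\mathcal M(x)^2\bigr)^{7/5}.
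\]
Choose $\varepsilon>0$ with $C(2\varepsilon)^{7/5}\le\varepsilon$, and take $k=b(x):=1+\varepsilon^{-1/2}(\|\ph\|+\mathcal M(x))$. By induction, $A(2^{-j})\le\varepsilon$ for all $j\ge0$. Since $u$ is continuous, $u(x)=0$, that is, $\ph(x)\le s_k$. In the same way, $\ph(x)\ge s_{-k}:=\min\beta^{-1}(-k)$. Finally, $\hb$ is $k$-Lipschitz on $[s_{-k},s_k]$.
\end{proof}

In Sections \ref{S3} and \ref{S4}, the generic constant $c$ may depend on the data and on norms of the solutions under consideration, but not on the time $t$.

\section{Regularity of Weak Solutions}\label{S3}

In this section we fix an arbitrary weak solution.

\step{First a priori estimate}
By \eqref{w3}, $f:=-\Delta\ph+\xi$ belongs to $L^2(0,T;V)$. As observed in \cite[Rem.~4.1]{CGSS}, this gives $\ph\in L^2(0,T;W^{2,6})\cap L^4(0,T;H^2)$. To justify it, solve $\ph_\varepsilon-\Delta\ph_\varepsilon+\beta_\varepsilon(\ph_\varepsilon)=f+\ph$ in $W$, where $\beta_\varepsilon$ is the Yosida approximation. Test by $\beta_\varepsilon(\ph_\varepsilon)^5$ and by $-\Delta\ph_\varepsilon$. In the limit, $\|\xi\|_6\le\|f+\ph\|_6$ and $\|\Delta\ph\|^2\le\|\nabla f\|\|\nabla\ph\|$.

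Since also $\ph\in L^\infty(0,T;V)$, the Gagliardo--Nirenberg inequalities yield
\begin{equation}\label{phreg}
\|\ph\|_{W^{2,3}}+\|\nabla\ph\|_\infty\in L^{8/3}(0,T),\qquad\|\ph\|_{10}\in L^{20}(0,T).
\end{equation}

\step{Second a priori estimate}
Taking solenoidal test fields in \eqref{w1}, we find
\begin{equation}\label{split}
\vv=\cG g+\cL\bigl((\mu+h)\nabla\ph+\chi(1-\ph)\nabla\sg\bigr)+\cB(\sg^2/2).
\end{equation}
By Lemma \ref{L1}(i), the first two terms lie in $L^2(0,T;L^\infty(\Omega))$. By \eqref{interp}, $\|\sg\|_{2,\Gamma}^2\in L^2(0,T)$. So Lemma \ref{L1}(ii) bounds the inflow:
\begin{equation}\label{inflow}
\vv\cdot\nn\ge-\omega_0(t)\quad\text{a.e. on }\Sigma,\qquad\text{for some nonnegative }\omega_0\in L^2(0,T).
\end{equation}

\step{Third a priori estimate}
Put $f_\sg:=S_\sg(\ph,\sg)-\sg g-\chi\Delta\ph\in L^2(Q)$. Let $\Phi$ be convex, with $\Phi'$ Lipschitz and $\Phi(0)=\Phi'(0)=0$. We claim that, for a.a.\ $t$,
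\begin{align}
\iO\Phi(\sg(t))+\int_0^t\!\!\iO\Phi''(\sg)|\nabla\sg|^2\le\iO\Phi(\sg_0)&+\int_0^t\!\!\iG\bigl(\omega_0\Phi(\sg)+\kappa\sg_\Sigma\Phi'(\sg)\bigr)\nonumber\\
&+\int_0^t\!\!\iO\bigl(g\Phi(\sg)+f_\sg\Phi'(\sg)\bigr).\label{renorm}
\end{align}
Suppose first that $\Phi'$ is bounded. Since $\vv\cdot\nabla\sg\in L^1(Q)$, we have $\dt\sg\in L^2(0,T;V^*)+L^1(Q)$. So $\Phi'(\sg)$ is an admissible test function in \eqref{w4}, and the chain rule holds. This is seen by setting $\sg(-t):=E_t\sg_0$ and mollifying in time. The convective term is $\iG\Phi(\sg)\vv\cdot\nn-\iO g\Phi(\sg)$, and \eqref{inflow} gives \eqref{renorm}. For general $\Phi$, truncate $\Phi'$ and pass to the limit, using $\omega_0\|\sg\|_{2,\Gamma}^2\in L^1(0,T)$.

From now on let $\sg_0\in L^3(\Omega)$. Choose $\Phi''(r)=\min\{|r|,k\}$ and put $z:=\min\{|\sg|,k\}^{1/2}|\sg|$. Then
\[
z^2/6\le\Phi(\sg)\le z^2/2,\qquad|\Phi'(\sg)|\le z^{4/3},\qquad|\nabla z|^2\le\tfrac94\Phi''(\sg)|\nabla\sg|^2.
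\]
By \eqref{interp} and \eqref{b1} with $q=8/3$, the time integrand on the right of \eqref{renorm} is at most
\[
c(1+\omega_0)\|z\|\|z\|_V+c\bigl(\|f_\sg\|+\|\sg_\Sigma\|_{2,\Gamma}\bigr)\|z\|^{1/3}\|z\|_V .
\]
Young's inequality and Gronwall's lemma bound $z$ in $L^\infty(0,T;H)\cap L^2(0,T;V)$ independently of $k$. Letting $k\to\infty$, we get the first two statements of \eqref{reg}. Applying \eqref{b1} to $|\sg|^{3/2}$ then gives
\begin{equation}\label{sgreg}
[\sg]_3\in L^6(0,T),\qquad[\sg]_4\in L^4(0,T),\qquad[\sg]_6\in L^3(0,T).
\end{equation}
Next, for every $\rho>0$, H\"older's inequality gives
\[
\iG\frac{\sg(y)^2}{|x-y|}\,dS_y\le c\bigl(\rho^{1/3}\|\sg\|_{6,\Gamma}^2+\rho^{-1/3}\|\sg\|_{3,\Gamma}^2\bigr).
\]
Optimizing in $\rho$, we get $\|\cB(\sg^2)\|_\infty\le c[\sg]_3[\sg]_6\in L^2(0,T)$. With \eqref{split}, this completes the proof of \eqref{reg}.

\step{Fourth a priori estimate}
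We show that, for some $t_1>0$,
\begin{equation}\label{weight}
t^{1/10}[\sg(t)]_{5/2}\in L^{10}(0,t_1).
\end{equation}
By \eqref{w4} and variation of constants in $V^*$,
\begin{equation}\label{duh}
\sg(t)=E_t\sg_0+\int_0^t\Bigl(E_{t-s}\bigl(S_\sg(\ph,\sg)-\chi\Delta\ph-\dv(\sg\vv)\bigr)+\kappa E^\Gamma_{t-s}\sg_\Sigma\Bigr)\,ds .
\end{equation}
Lemma \ref{L2} shows that $y:=[\sg]_{5/2}\in L^6(0,T)$ satisfies
\[
y\le ct^{-1/6}+cI_{1/2}(\|\vv\|_\infty y)+I_{3/5}f_1\qquad\text{for some }f_1\in L^2(0,T).
\]
The last term is in $L^{10}$ by HLS. In the middle term, the part $s<t/2$ of the integral is at most $ct^{-1/2}t^{1/3}\|\vv\|_{L^2(0,T;L^\infty)}\|y\|_{L^6}\le ct^{-1/6}$. Hence $\tilde y:=t^{1/10}y$ satisfies
\[
\tilde y\le f_2+\mathcal T\tilde y,\qquad f_2\in L^{10}(0,T),\qquad\mathcal T\tilde y:=cI_{1/2}(\|\vv\|_\infty\tilde y).
\]
By HLS, for small $t_1$ the positive operator $\mathcal T$ has norm at most $1/2$ on both $L^6(0,t_1)$ and $L^{10}(0,t_1)$. Iteration gives $\tilde y\le\sum_j\mathcal T^jf_2$, which proves \eqref{weight}.

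\section{Uniqueness of the Weak Solution}\label{S4}

Consider two weak solutions with the same data and $\sg_0\in L^3(\Omega)$. We label them by $i=1,2$ and write $\ph:=\ph_1-\ph_2$, and similarly for the other components. For small $t>0$ put
\[
X(t):=\sup_{s\le t}\|\ph(s)\|_*+\|\ph\|_{L^2(0,t;V)},\qquad Y(t):=\bigl\|[\sg]_{20/13}\bigr\|_{L^{40/19}(0,t)} .
\]
Both are finite. By \eqref{interp},
\begin{equation}\label{X}
\|\ph\|_{L^4(0,t;H)}+\|\ph\|_{L^{8/3}(0,t;L^3(\Omega))}+\|\ph\|_{L^{8/3}(0,t;L^2(\Gamma))}\le cX(t).
\end{equation}

\step{The difference of the velocities}
We have $\xi_i\nabla\ph_i=\nabla\hb(\ph_i)$, and the trace of $\hb(\ph_i)$ is $\hb(\ph_i|_\Gamma)$. Indeed, let $\beta^\circ$ be the minimal section of $\beta$. Yosida approximation gives these facts with $\beta^\circ(\ph_i)$ in place of $\xi_i$. Moreover, $\nabla\ph_i=\boldsymbol0$ a.e.\ on the preimage of the countable set where $\beta$ is multivalued.

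So \eqref{force} is justified, and for solenoidal $\zz\in V$
\[
a(\vv_i,\zz)=-\iO\Delta\ph_i\,\nabla\ph_i\cdot\zz+\iG\bigl(F(\ph_i)+N(\ph_i,\sg_i)\bigr)\zz\cdot\nn .
\]
Put $\vartheta:=\frac12(\sg_1+\sg_2)+\chi(1-\ph_1)$. Then $N(\ph_1,\sg_1)-N(\ph_2,\sg_2)=\vartheta\sg-\chi\sg_2\ph$, and $[\vartheta]_4\in L^4(0,T)$ by \eqref{sgreg} and \eqref{b1}. We split $\vv=\vv^\sg+\vv^\ph$ with $\vv^\sg:=\cB(\vartheta\sg)$. By \eqref{b4},
\begin{equation}\label{vs}
[\vv^\sg]_{5/2}\le c[\vartheta]_4[\sg]_{20/13}.
\end{equation}
The field $\vv^\ph$ is solenoidal. Using $\dn\ph=0$, we obtain
\[
a(\vv^\ph,\zz)=\iO\bigl(\nabla\ph\cdot\nabla(\nabla\ph_2\cdot\zz)-\Delta\ph_1\nabla\ph\cdot\zz\bigr)+\iG\bigl(F(\ph_1)-F(\ph_2)-\chi\sg_2\ph\bigr)\zz\cdot\nn .
\]
By Lemma \ref{L3}, the last bracket is bounded by $b|\ph|$ with $b\in L^2(0,T;L^4(\Gamma))$. Taking $\zz=\vv^\ph$, we get
\[
\|\vv^\ph\|_V\le c\bigl(\|\ph_1\|_{W^{2,3}}+\|\ph_2\|_{W^{2,3}}+\|\nabla\ph_2\|_\infty\bigr)\|\ph\|_V+c\|b\|_{4,\Gamma}\|\ph\|_{2,\Gamma}.
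\]
Hence \eqref{phreg} and \eqref{X} give
\begin{equation}\label{vp}
\|\vv^\ph\|_{L^{8/7}(0,t;V)}\le cX(t).
\end{equation}

\step{The difference of the phases}
Test the difference of \eqref{w2} by $\cD\ph$, and that of \eqref{w3} by $\ph$. Since $\xi\ph\ge0$,
\begin{equation}\label{phdiff}
\frac12\frac d{dt}\|\ph\|_*^2+\|\ph\|_V^2\le c\|\ph\|^2+c\|\sg\|_{3/2}\|\ph\|_3+\bigl(\|\vv_1\|_\infty\|\ph\|+\|\ph_2\|_{10}\|\vv\|_{5/2}\bigr)\|\ph\|_* .
\end{equation}
Integrate, and use H\"older's inequality in time with \eqref{reg}, \eqref{phreg} and \eqref{X}--\eqref{vp}. This yields
\[
X^2\le c\,(t^{1/2}+t^{1/4}+t^{3/40})X^2+c\,(t^{3/20}+t^{9/40})XY .
\]
Here $t^{3/40}$ comes from $\vv^\ph$ and $t^{9/40}$ from $\vv^\sg$. So, for small $t$,
\begin{equation}\label{XY}
X(t)\le ct^{3/20}Y(t).
\end{equation}
We apply \eqref{vp} and \eqref{XY} on the intervals $(2^{-j-1}t,2^{-j}t)$ and sum:
\begin{equation}\label{vpw}
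\|s^{-1/10}\vv^\ph\|_{L^{8/7}(0,t;V)}\le c\sum_{j\ge0}(2^{-j}t)^{1/20}\,Y(t)\le ct^{1/20}Y(t).
\end{equation}

\step{Conclusion of the proof of Theorem \ref{T1}}
Take the difference of \eqref{duh}, in which the flux is $\sg\vv_1+\sg_2\vv^\sg+\sg_2\vv^\ph$. Since $\frac{13}{20}=\frac14+\frac25$, Lemma \ref{L2} and \eqref{vs} give
\[
[\sg]_{20/13}\le cI_{1/2}\bigl(\omega\,[\sg]_{20/13}+[\sg_2]_{5/2}\|\vv^\ph\|_V\bigr)+cI_{3/4}\|\ph\|_V ,
\]
where $\omega:=1+\|\vv_1\|_\infty+[\sg_2]_4[\vartheta]_4\in L^2(0,T)$. By HLS, $I_{1/2}$ maps $L^{40/39}$ into $L^{40/19}$, and $I_{3/4}$ maps $L^2$ into $L^4$. Note that $\frac{39}{40}=\frac12+\frac{19}{40}=\frac1{10}+\frac78$. So \eqref{weight}, \eqref{XY} and \eqref{vpw} imply
\[
Y(t)\le c\bigl(\|\omega\|_{L^2(0,t)}+t^{1/20}\bigr)Y(t).
\]
Thus $\sg=0$ on a short interval, and then $\ph=0$ and $\vv=\boldsymbol0$ there. Equations \eqref{w2}, \eqref{w3} and \eqref{w1} give in turn $\mu=0$, $\xi=0$ and $p=0$. For the last one we use that $\dv:V\to H$ is onto.

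By weak continuity, $\sg_i(t)\in L^3(\Omega)$ for every $t$. The argument can therefore be restarted at the end of the maximal interval of coincidence, which must be $[0,T]$. Existence is \cite[Thm.~2.1]{CGSS}, and \eqref{reg} was proved in Section \ref{S3}. \qed

\section{Nonuniqueness Below the Threshold}

We now assume \eqref{data} and consider the reduced problem
\begin{equation}\label{red}
\dt\sg+\vv\cdot\nabla\sg=\Delta\sg\ \text{ in }Q,\qquad\dn\sg+\kappa\sg=0\ \text{ on }\Sigma,\qquad\vv=\cB(\sg^2/2).
\end{equation}
A solution of \eqref{red} with the regularity required of $\vv$ and $\sg$ gives a weak solution $(\vv,p,0,0,0,\sg)$. Indeed, the associated pressure satisfies $\|p\|\le c(\|\vv\|_V+\|\sg\|_3\|\nabla\sg\|)\in L^{4/3}(0,T)$.

Suppose that $\sg(0)$ is bounded, and take the solution of Theorem \ref{T1}. Testing as for \eqref{phdiff} gives $\frac12\frac d{dt}\|\ph\|_*^2+\|\ph\|_V^2\le c\|\ph\|^2+\|\vv\|_\infty\|\ph\|\|\ph\|_*$. So $\ph=0$ by Gronwall's lemma, and \eqref{red} holds. Next, \eqref{renorm} with $\Phi(r)=(|r|-\|\sg(0)\|_\infty)_+^2$ shows that $\sg$ is bounded. Then $\vv$ is bounded as well. Consequently, $\sg$ is continuous on $\overline\Omega\times(0,T]$, and the comparison principle applies. Testing by $\sg$ gives \eqref{energy}, because $\iO\sg\,\vv\cdot\nabla\sg=a(\vv,\vv)$.

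In this section $c$ and $C_j$ depend only on $\Omega,T,\eta,\nu,\kappa$, and $c_\delta$ may also depend on $\delta$. The parameters are chosen in this order: $\tau$ small, $\delta$ small, $m$ large, $L_0$ small.

\step{Construction of the data}
Choose coordinates $x=(x',x_3)$ such that $x_0=0\in\Gamma$ and $\Omega\subset\{x_3>0\}$. For small $r_0$, the set $\Gamma_0:=\Gamma\cap B_{2r_0}$ is a graph with small slope, on which $0\le x_3\le c|x'|^2$.

Let $\psi\in C_c^\infty(B_{1/2})$ equal $1$ on $B_{1/4}$. Let $\theta\in C^\infty(\R)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. Both take values in $[0,1]$. Put $M:=m^4$, $L_k:=4^{-k}L_0$, $x^k:=(L_k,0,0)$, and
\[
\tilde\phi_k(x):=\frac M{L_k}\,\psi\Bigl(\frac{x-x^k}{L_k}\Bigr)\sin\frac{mx_1}{L_k},\qquad\phi_k(x):=\theta\Bigl(\frac{x_3}{\delta L_k}\Bigr)\tilde\phi_k(x),\qquad\sg_0:=\sum_{k\ge0}\phi_k .
\]
The supports are disjoint, so $|\sg_0|\le3M/(2|x|)$. For small $L_0$, the support of $\phi_k$ lies in $\Omega$ at distance at least $\delta L_k/2$ from $\Gamma$.

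Let $\sg_n^-$ and $\sg_n^+$ be the solutions of \eqref{red} with the bounded data
\[
\sg_n^-(0)=\sum_{k\le n}\phi_k,\qquad\sg_n^+(0)=\sum_{k<n}\phi_k+\tilde\phi_n .
\]
Both sequences of data converge to $\sg_0$ in $H$. We will distinguish the solutions by
\[
J_k(\sg):=\int_0^{t_k}\!\!\int_{\Gamma\cap B_{2L_k}}\sg^2,\qquad t_k:=\tau L_k^2/M^2 .
\]

\step{Structure of the velocity}
Let $\sg=\sg_n^\pm$. Write $\vv=\uu+\RR$ with $\uu:=\cU(1_{\Gamma_0}\sg^2/2)$. By Lemma \ref{L1}(ii), $|\RR|\le\varrho(t):=c\|\sg(t)\|_{2,\Gamma}^2$ in $\Omega\cap B_{r_0}$. By \eqref{energy} and \eqref{interp}, for small $L_0$,
\begin{equation}\label{rho}
\int_0^T\varrho^2\le c\|\sg(0)\|^4\le cM^4L_0^2\le1 .
\end{equation}
For unit vectors $\nn,e$ and $s:=e\cdot\nn$, the vector $\nn+se$ has component $1+s^2$ along $\nn$. Its orthogonal part has length $|s|\sqrt{1-s^2}\le(1+s^2)/\sqrt8$. Now $1/\sqrt8<2/5$, and $\nn$ is close to $(0,0,-1)$ on $\Gamma_0$. So, for small $r_0$, the field $\uu=(\uu',u_3)$ satisfies on all of $\R^3$
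\begin{equation}\label{cone}
|\uu'|\le-\tfrac25u_3,\qquad-u_3(t,x)\ge\frac1{C_0}\int_{\Gamma_0}\frac{\sg(t,y)^2}{|x-y|}\,dS_y .
\end{equation}

\step{A pointwise bound}
We claim that
\begin{equation}\label{point}
|\sg_n^\pm(t,x)|\le cM/|x|\qquad\text{for }0<t\le T,\ x\in\overline\Omega\setminus\{0\}.
\end{equation}
Let $d(x):=|x|+x_3/2$. In $\Omega$ we have $\frac54\le|\nabla d|^2\le\frac94$ and $d\Delta d\ge2$. Moreover, $\uu\cdot\nabla d\le0$ by \eqref{cone}, and $\dn d\le0$ on $\Gamma_0$ if $r_0$ is small. With $s:=t+L_k^2$, put
\[
G_k:=L_k^{3/10}s^{-13/20}e^{-d^2/(10s)} .
\]
Then $\uu\cdot\nabla G_k\ge0$, and
\[
\frac{(\dt-\Delta)G_k}{G_k}=-\frac{13}{20s}+\frac{|\nabla d|^2+d\Delta d}{5s}+\frac{d^2}{s^2}\Bigl(\frac1{10}-\frac{|\nabla d|^2}{25}\Bigr)\ge\frac{d^2}{100s^2}.
\]
In $\Omega\cap B_{r_0}$ we also have
\[
\frac{|\RR\cdot\nabla G_k|}{G_k}\le\frac{3\varrho d}{10s}\le\frac{d^2}{100s^2}+3\varrho^2 .
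\]
Let $\Theta$ be a smooth nonincreasing function that equals $1$ on $[0,r_0/2]$ and $0$ on $[r_0,\infty)$. Where $d\ge r_0/2$ we have $G_k+|\nabla G_k|\le cL_k^{3/10}$. Therefore, for $c$ large enough,
\[
\overline G_k:=e^{3\int_0^t\varrho^2}\,\Theta(d)\,G_k+cL_k^{3/10}\int_0^t(1+\varrho)
\]
is a nonnegative supersolution for $\dt+\vv\cdot\nabla-\Delta$ in $Q$, with $\dn\overline G_k\ge0$ on $\Sigma$. Since $|\tilde\phi_k|\le cM\,\overline G_k(0)$, comparison and \eqref{rho} give
\[
|\sg|\le cM\sum_{k\le n}\overline G_k\le cM\sum_kL_k^{3/10}\bigl((L_k+|x|)^{-13/10}+1\bigr)\le cM/|x| .
\]

\step{The cascade}
We show that, with $c_*:=\tau/2000$,
\begin{equation}\label{on}
J_k(\sg_n^+)\ge c_*L_k^2\qquad\text{for }0\le k\le n .
\end{equation}
We use downward induction on $k$. Write $\sg=\sg_n^+$ and $L=L_k$. Suppose that \eqref{on} fails for $k$ and, if $k<n$, that it holds for $k+1$.

\smallskip\emph{Trajectories.}
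On the ball $B:=B_{L/2}(x^k)$, split the integral defining $\uu$ at $|y|=L/4$. For the inner part, $|x-y|\ge L/4$. For the outer part, use \eqref{point} and Lemma \ref{L1}(iii). This gives
\[
\frac{|\uu|}L+|D\uu|\le\ell(t):=\frac c{L^2}\Bigl(M^2+\int_{\Gamma\cap B_{2L}}\sg^2\Bigr)\quad\text{in }B .
\]
Since $J_k(\sg)<c_*L^2$, we have $\int_0^{t_k}\ell\le C_1\tau$. We fix $\tau\in(0,1)$ with $C_1\tau\le1/100$. As $B$ is convex, the bound on the symmetric gradient implies
\begin{equation}\label{mono}
\bigl|(\uu(t,x)-\uu(t,\tilde x))\cdot(x-\tilde x)\bigr|\le\ell(t)|x-\tilde x|^2\qquad\text{for }x,\tilde x\in B .
\end{equation}

Let $\Pi:=\{x\in\Gamma_0:|x_1-L|<L/16,\ |x_2|<L/16\}$. For $t\in(t_k/2,t_k)$ and $\bar x\in\Pi$, solve $\dot y(s)=\uu(s,y(s))$ backward from $y(t)=\bar x$. Then $|y(s)-\bar x|\le L/100$ for $0\le s\le t$, so $y(s)\in B_{L/8}(x^k)$. By \eqref{mono}, the trajectory is unique, and $\bar x\mapsto y(0)$ is $e^{1/100}$-Lipschitz. By \eqref{cone}, $y(s)-\bar x$ lies in the cone $\{|x'|\le\frac25x_3\}$, so $y(s)\in\overline\Omega$.

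If $k<n$, then $t>t_{k+1}$. The induction hypothesis and \eqref{cone} give
\[
y_3(0)\ge\frac{J_{k+1}(\sg)}{2C_0L}\ge\frac{c_*}{32C_0}\,L=2\delta L,\qquad\text{where we fix }\ \delta:=\frac{c_*}{64C_0}.
\]
Thus $y(0)$ lies beyond the gap. If $k=n$, there is no gap. In both cases,
\begin{equation}\label{foot}
\sg^*:=\sg(0,y(0))=\frac ML\sin\frac{my_1(0)}L .
\end{equation}

\smallskip\emph{Diffusion is negligible along the trajectory.}
For $0\le s\le t$ and $x\in\overline\Omega$ with $|x-y(s)|\le L/8$, put
\[
Z:=\frac ML\Bigl\{m^{-1/2}+m^3\Bigl(e^{2\int_0^s\ell}\,\frac{|x-y(s)|^2}{L^2}+C_2(L-x_3)+2C_2\int_0^s\Bigl(\frac1{L^2}+\frac\varrho L\Bigr)\Bigr)\Bigr\}.
\]
For $C_2$ and then $m$ large, $Z$ has the following four properties.
\begin{itemize}
\item $(\partial_s+\vv\cdot\nabla-\Delta)Z\ge0$. By \eqref{mono} and $u_3\le0$, the quadratic and the linear term are nondecreasing along $\uu$. The last term absorbs the Laplacian and the contribution of $\RR$.
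\item $\dn Z\ge\kappa|\sg|=|\dn\sg|$ on $\Gamma$. This follows from \eqref{point}, from $-n_3\ge1/2$, and from the inequality $(x-y)\cdot\nn(x)\ge-c|x-y|^2$ for $x\in\Gamma$ and $y\in\overline\Omega$.
\item $Z\ge|\sg-\sg^*|$ where $|x-y(s)|\ge L/10$, by \eqref{point}.
\item $Z\ge|\sg-\sg^*|$ at $s=0$. Indeed, for $m\ge1/\delta$ the datum is $cMmL^{-2}$-Lipschitz in $B$, and $cm\rho\le m^{-1/2}+m^3\rho^2$ for all $\rho\ge0$.
\end{itemize}
By the third property, $(\pm(\sg-\sg^*)-Z)_+$ can be extended by zero and used as a test function. So comparison gives $|\sg-\sg^*|\le Z$. We evaluate this at $(t,\bar x)$. Using \eqref{rho}, $M=m^4$ and $L_0\le m^{-4}$, we obtain
\begin{equation}\label{track}
|\sg(t,\bar x)-\sg^*|\le\frac ML\Bigl\{m^{-1/2}+cm^3\Bigl(L+\frac{t_k}{L^2}+\frac{\sqrt{t_k}}L\Bigr)\Bigr\}\le c\,\frac ML\,m^{-1/2}.
\end{equation}

\smallskip\emph{The lower bound.}
Parametrize $\Pi$ by $(\bar x_1,\bar x_2)$ and fix $\bar x_2$. The map $\bar x_1\mapsto y_1(0)$ is $2$-Lipschitz, and its range contains an interval of length $L/10$. For $m\ge30$, a change of variables gives $\int\sin^2(my_1(0)/L)\,d\bar x_1\ge L/60$. Integrate in $\bar x_2$ and use \eqref{foot} and \eqref{track}. For large $m$ we find
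\[
\int_\Pi\sg(t)^2\ge M^2\Bigl(\frac1{960}-\frac cm\Bigr)\ge\frac{M^2}{1000}\qquad\text{for }t_k/2<t<t_k .
\]
Hence $J_k(\sg)\ge M^2t_k/2000=c_*L^2$, a contradiction. This proves \eqref{on}.

\step{The diffusive solutions}
Now let $\sg=\sg_n^-$. For $x\in\Gamma$ and $y$ in the support of $\phi_k$, we have $L_k+|x|\le c_\delta|x-y|$. In $E_t\phi_k(x)$ we integrate by parts nine times in $y_1$ and use \eqref{gauss}. This gives
\[
|E_t\phi_k(x)|\le c_\delta Mm^{-9}L_k^2(\sqrt t+L_k+|x|)^{-3}\qquad\text{for }x\in\Gamma.
\]
Summing over $k$, we get $|E_t\sg(0)|\le c_\delta m^{-5}(\sqrt t+|x|)^{-1}$ on $\Gamma$. In $\Omega$, the bound $|\sg(0)|\le cM/|x|$ gives $|E_t\sg(0)|\le cM(\sqrt t+|x|)^{-1}$. Therefore
\[
t^{1/8}\|E_t\sg(0)\|_{8/3,\Gamma}\le\varepsilon:=c_\delta m^{-5},\qquad t^{1/8}[E_t\sg(0)]_{8/3}\le cM .
\]
Following Kato \cite{Kato}, we introduce the weighted quantities
\[
\alpha(t):=\sup_{s\le t}s^{1/8}\|\sg(s)\|_{8/3,\Gamma},\qquad\alpha^*(t):=\sup_{s\le t}s^{1/8}[\sg(s)]_{8/3}.
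\]
Both are finite, $\alpha$ is continuous, and $\alpha(0+)=0$. Since $[\vv]_4\le c\|\vv\|_V\le c\|\sg\|_{8/3,\Gamma}^2$, formula \eqref{duh} and \eqref{b3} with $q=8/5$, $r=8/3$ give
\[
[\sg(t)-E_t\sg(0)]_{8/3}\le c\,\alpha(t)^2\alpha^*(t)\int_0^t(t-s)^{-3/4}s^{-3/8}ds=c\,t^{-1/8}\alpha(t)^2\alpha^*(t).
\]
Hence
\[
\alpha\le\varepsilon+c\alpha^2\alpha^*,\qquad\alpha^*\le cM+c\alpha^2\alpha^* .
\]
Note that $\varepsilon M=c_\delta/m$ is small for large $m$. As long as $\alpha\le2\varepsilon$, the second inequality gives $\alpha^*\le2cM$, and then the first gives $\alpha\le3\varepsilon/2$. By continuity, $\alpha\le2\varepsilon$ on $[0,T]$. By H\"older's inequality, for large $m$ and all $k,n$,
\begin{equation}\label{off}
J_k(\sg_n^-)\le c\,\varepsilon^2L_k^{1/2}t_k^{3/4}\le c\,\varepsilon^2L_k^2\le\tfrac12c_*L_k^2 .
\end{equation}

\step{Conclusion of the proof of Theorem \ref{T2}}
Fix $m$ large, and then $L_0$ small enough for all of the above and for $t_0\le T$. By \eqref{energy}, the functions $\sg_n^\pm$ are bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and their velocities are bounded in $L^2(0,T;V)$. For $z\in V$,
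\[
\Bigl|\iO z\,\vv\cdot\nabla\sg\Bigr|=\Bigl|\iG\sg z\,\vv\cdot\nn-\iO\sg\vv\cdot\nabla z\Bigr|\le c\bigl(\|\sg\|_{2,\Gamma}+\|\sg\|_3\bigr)\|\vv\|_V\|z\|_V .
\]
So $\dt\sg_n^\pm$ is bounded in $L^{4/3}(0,T;V^*)$.

By the Aubin--Lions--Simon lemma \cite{Simon}, subsequences converge to limits $\sg^\pm$ strongly in $C^0([0,T];V^*)\cap L^2(0,T;H^{3/4}(\Omega))$. In particular they converge in $L^2(0,T;L^4(\Omega))$ and in $L^2(0,T;L^{8/3}(\Gamma))$. The velocities then converge to $\cB((\sg^\pm)^2/2)$, strongly in $L^1(0,T;V)$ and weakly in $L^2(0,T;V)$. This suffices to pass to the limit in \eqref{red}, with the convective term written as in the last display.

We obtain two weak solutions with the same datum $\sg_0$. By \eqref{on} and \eqref{off},
\[
J_k(\sg^+)\ge c_*L_k^2>\tfrac12c_*L_k^2\ge J_k(\sg^-)\qquad\text{for every }k .
\]
Since $t_k\to0$, the two solutions differ on every interval $(0,t)$.

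It remains to check \eqref{energy}. By Section \ref{S3}, each solution satisfies \eqref{reg} on $(s,T)$ for all $s>0$. So we may test by $\sg^\pm$ there, and the energy identity holds between positive times. Lower semicontinuity gives $\|\sg^\pm(s)\|\le\|\sg_0\|$. Together with weak continuity, this implies $\sg^\pm(s)\to\sg_0$ in $H$ as $s\to0$. Letting $s\to0$ yields \eqref{energy}. \qed

\end{document}
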